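\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ev}{ev}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
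\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}

\begin{document}

\title[Jacobian schemes without smooth intersections]{Jacobian schemes of hypersurface arrangements without smooth intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\pagestyle{plain}

\begin{abstract}
Let $J$ be the Jacobian ideal of a hypersurface arrangement in $\PP^n$. Migliore and Nagel proved that its top dimensional part $J^{top}$ and the radical $\sqrt{J^{top}}$ are Cohen-Macaulay (CM) if any two of the hypersurfaces have smooth intersection and none contains two non-reduced components. We require only that the hypersurfaces be normal with reduced intersections, and we allow the non-reduced components to have any arithmetically CM support. For the radical we obtain a criterion that is sufficient and, under a general position condition in codimension one, also necessary. For $J^{top}$ the deciding data are the ideal generated by the hypersurfaces through a component and the variation of their cross ratios. We also show that sufficiently many general hypersurfaces through a smooth subvariety of codimension two give CM ideals only if they lie in a pencil. For $m$ general quadrics through a twisted cubic, $J^{top}$ is CM exactly for $m\le 4$ and its radical exactly for $m\le 3$. This answers questions of Migliore and Nagel.
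\end{abstract}

\maketitle

\section{Introduction}

Let $S=K[x_0,\dots,x_n]$, where $K$ is algebraically closed of characteristic zero and $n\ge 3$. A hypersurface arrangement $\cA$ in $\PP^n$ consists of $s\ge2$ distinct hypersurfaces $F_i$, its \emph{members}, defined by irreducible forms $f_i$ of degrees $d_i$. Put $f=f_1\cdots f_s$, and let $J$ be the ideal generated by the partial derivatives of $f$. The arrangement is free if $S/J$ is Cohen-Macaulay (CM). One obstacle to freeness is the presence of primary components of height greater than two. Discarding them leaves an unmixed ideal $J^{top}$. We denote by $X^{top}$ and $X^{red}$ the schemes defined by $J^{top}$ and $\sqrt{J^{top}}$, and we ask when they are arithmetically Cohen-Macaulay (ACM).

Migliore, Nagel and Schenck \cite{MNS} gave a sufficient condition for hyperplane arrangements. It was then extended to hypersurfaces as follows.

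\begin{theorem}[{\cite[Theorem 5.2]{MN}}]\label{thm:MN}
Suppose that
\begin{enumerate}[label=(\roman*)]
\item the scheme $F_i\cap F_j$ is smooth for all $i\ne j$;
\item each member contains the support of at most one non-reduced component of $X^{top}$.
\end{enumerate}
Then $X^{top}$ and $X^{red}$ are ACM.
\end{theorem}

Classes of hyperplane arrangements that violate (ii) are treated in \cite{MN2}. Our concern is Condition (i), which is automatic for hyperplanes but restrictive in higher degree. It forces the members through a non-reduced component to lie in a pencil whose base locus is the support of that component. Computations in \cite[Section 6]{MN} show that without (i) the ACM property sometimes holds and sometimes fails, with no evident rule. The purpose of this paper is to supply rules. We use the following terminology.

\begin{definition}\label{def:main}
The arrangement $\cA$ is \emph{ordinary} if every $F_i$ is normal and every ideal $(f_i,f_j)$ is radical. A \emph{center} of an ordinary arrangement is an irreducible subvariety $Z$ of codimension two that lies on $m\ge3$ members. The centers are the supports of the non-reduced components of $X^{top}$.

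At a general point of $Z$, the tangent hyperplanes of these $m$ members are $m$ distinct points of a projective line. Their cross ratios are rational functions on $Z$. Let $\vartheta$ be the transcendence degree over $K$ of the field they generate. If $I_Z$ is generated by two members of the same degree, let $k$ be the number of members in the pencil these two span. Otherwise put $k=0$. Then
\[
\vartheta\le m-\max\{k,3\},
\]
and we say that $Z$ has \emph{maximal variation} if equality holds.

We call $Z$ \emph{mild} if, at all points of $Z$ outside a closed subset of codimension at least two in $Z$, the variety $Z$ and the $m$ members are smooth and at most one pair of these members is tangent.
\end{definition}

Maximal variation is automatic if $m=3$ or if $m=k$. General hypersurfaces through a smooth $Z$ have a mild center. Our main result is the following.

\begin{theorem}\label{thm:main}
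Let $\cA$ be an ordinary arrangement that satisfies {\rm (ii)} and whose centers are ACM.
\begin{enumerate}[label=(\alph*)]
\item $X^{top}$ is ACM if every center $Z$ has maximal variation and $I_Z$ is generated by the members through $Z$.
\item $X^{red}$ is ACM if every center $Z$ is of one of the following types:
\begin{enumerate}[label=(\arabic*)]
\item $m=3$;
\item any two members through $Z$ generate $I_Z$;
\item $m=4$, and one member through $Z$ generates $I_Z$ together with each of the other three.
\end{enumerate}
\item If $X^{red}$ is ACM, then every mild center is of type {\rm (1)}, {\rm (2)} or {\rm (3)}.
\item Suppose that $X^{top}$ is ACM and that $Z$ is a mild center. If $\vartheta=m-3$, then the members through $Z$ generate $I_Z$. If $I_Z=(f_i,f_j)$ and every member through $Z$ outside the linear span of $f_i,f_j$ has degree at least $d_i+d_j$, then $Z$ has maximal variation.
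\end{enumerate}
\end{theorem}

Under Condition (i) every center has $m=k$, so Theorem \ref{thm:MN} is a special case. If all members are smooth, then $\sqrt J=\sqrt{J^{top}}$, and (b) and (c) are statements about $\sqrt J$. Condition (ii) can be weakened at the same time (Corollary \ref{cor:order}).

In \cite[Example 6.4]{MN}, Migliore and Nagel computed the case of at most eleven general quadrics through a twisted cubic. They suggested that $X^{top}$ fails to be ACM for five or more quadrics, that this failure may be the rule for sufficiently many hypersurfaces, and that $X^{red}$ might nevertheless be ACM. Our second theorem confirms the first two suggestions and refutes the third.

\begin{theorem}\label{thm:general}
Let $Z\subset\PP^n$ be a smooth connected subvariety of codimension two whose ideal is generated in degrees at most $d$. Assume that $Z$ is not a complete intersection of type $(d,d)$. Let $\cA$ be defined by $m\ge3$ general forms in $[I_Z]_d$.
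\begin{enumerate}[label=(\alph*)]
\item For all $m\gg0$, neither $X^{top}$ nor $X^{red}$ is ACM.
\end{enumerate}
Now let $Z$ be ACM, and let $r$ be the number of minimal generators of $I_Z$.
\begin{enumerate}[label=(\alph*),resume]
\item $X^{red}$ is ACM if and only if $m=3$.
\item $X^{top}$ is ACM if all minimal generators of $I_Z$ have degree $d$ and
\[
r\le m\le\min\{n+1,\,2r-1\}.
\]
\item The converse of {\rm (c)} holds in each of the following cases:
\begin{itemize}
\item $n\ge4$ and $Z$ is not a complete intersection of type $(c,d)$ with $c<d$;
\item $m\le4$;
\item $H^0(\omega_Z^{-1}(d-n-1))\ne0$, which is true for $d\gg0$;
\item $Z$ is a twisted cubic and $d=2$.
\end{itemize}
\end{enumerate}
\end{theorem}

We do not settle the converse of (c) outside these cases. By (a), only finitely many values of $m$ remain open for each pair $(Z,d)$.

Section \ref{sec:background} attaches two modules to each center and reduces the ACM property to a question about them. They take the place of the liaison constructions used in \cite{MNS} and \cite{MN}. Sections \ref{sec:top} and \ref{sec:red} study these modules for a single center, and Section \ref{sec:main} deduces Theorem \ref{thm:main}. In Section \ref{sec:general} we prove Theorem \ref{thm:general} and find a formula for the degrees tabulated in \cite[Example 6.4]{MN}. Section \ref{sec:examples} contains examples, one of which shows that the degree condition in Theorem \ref{thm:main}(d) cannot be omitted.

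Several ingredients have earlier sources. We compare $J^{top}$ with the ideal $(f/f_1,\dots,f/f_s)$ studied in \cite{GHMN}, which is the conductor of the normalization. Comparing Jacobian ideal and conductor by duality is a method of Granger and Schulze \cite{GS}, and the dual of $\sqrt J$ occurs in the normality criterion of Grauert and Remmert \cite{GR}. We also use the classical description of the normal module in codimension two (see \cite{El}) and a hyperplane section argument of Huneke and Ulrich \cite{HU}.

\section{Background}\label{sec:background}

From now on $\cA$ is ordinary and $\fm=(x_0,\dots,x_n)$. We refer to \cite{BH} for standard facts on depth, canonical modules and the Hilbert-Burch theorem.

Let $\fp$ be a prime of height two. A member in $\fp$ is part of a regular system of parameters of $S_\fp$, and two members in $\fp$ generate $\fp S_\fp$. Any generators $u,w$ of $\fp S_\fp$ extend to a system of \'etale coordinates. Hence a derivation $\theta$ of $S_\fp$ may take arbitrary values on $u$ and $w$, and those with $\theta u=\theta w=0$ induce all $K$-derivations of the residue field.

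\begin{notation}
Put $R=S/(f)$ and $T=\bigoplus_{i=1}^s S/(f_i)\,e_i$. We regard $R$ as a subring of $T$, with $1=\sum e_i$. Let $D\subset T$ be the submodule generated by the elements $\sum_i(\partial f_i/\partial x_l)e_i$ for $0\le l\le n$. For a center $Z$ that lies on $m$ members and has ideal $\fp$, define
\begin{align*}
N_Z^{top}&=\text{the image of $T$ in } T_\fp/D_\fp,\\
N_Z^{red}&=\text{the image of $T$ in } T_\fp/(R_\fp+\fp^{m-2}T_\fp).
\end{align*}
Both modules depend only on the members through $Z$, and $\fp$ is their only associated prime. They are graded, with $\deg e_i=-d_i$ in the first case and $\deg e_i=0$ in the second.
\end{notation}

\begin{proposition}\label{prop:reduction}
Let $*$ stand for $top$ or $red$. Assume that the natural map $T\to\bigoplus_Z N_Z^*$ is surjective, as it is when {\rm (ii)} holds. Then $X^*$ is ACM if and only if every $N_Z^*$ is CM.
\end{proposition}

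\begin{proof}
Let $I_0=(f/f_1,\dots,f/f_s)$. As the $f_i$ are pairwise coprime, $e_i\mapsto f/f_i$ defines an isomorphism $T\cong I_0/(f)$. Thus $S/I_0$ has projective dimension two, so it is CM of codimension two. The isomorphism takes $D$ to $J/(f)$.

Since $I_0$ is unmixed and contains $J$, it contains $J^{top}$. Moreover, $I_0/J^{top}$ is the image of $T$ in the product of the $(T/D)_\fp$ over all primes of height two. If $\fp$ is not the ideal of a center, it contains at most two members, and $(T/D)_\fp=0$. Hence $I_0/J^{top}\cong\bigoplus_ZN_Z^{top}$. The claim for $X^{top}$ follows from
\[
0\to I_0/J^{top}\to S/J^{top}\to S/I_0\to0 .
\]

Now let $I=\sqrt{J^{top}}/(f)$, and let $E=R:I\cong\Hom_R(I,R)$, computed in the total quotient ring. The ring $R$ is Gorenstein and $I$ is unmixed of height one, so $I$ is reflexive. Therefore $X^{red}$ is ACM if and only if $I$ is a maximal CM $R$-module, if and only if $E$ is one.The conductor $R:T$ is $I_0/(f)$, and it is generated over $T$ by the non-zerodivisor $\sum f/f_i$. It lies in $I$, so multiplication by an element of $E$ maps it to a $T$-submodule of $R$, hence into itself. Thus $E\subset T$. The module $T/E$ embeds in a direct sum of copies of $T/R$, which has codimension and projective dimension two. So $E$ is determined by its localizations at primes $\fp\subset S$ of height two.

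If $\fp$ is not the ideal of a center, then $I_\fp$ is the conductor and $E_\fp=T_\fp$. At a center the conductor is $\fp^{m-1}T_\fp$. Hence $\fp^{m-2}T_\fp$ lies in $E_\fp=R_\fp:\fp$ but not in $R_\fp$. Since $R_\fp$ is Gorenstein of dimension one, $E_\fp/R_\fp$ has length one. It follows that $E_\fp=R_\fp+\fp^{m-2}T_\fp$. We obtain an exact sequence
\[
0\to E\to T\to\bigoplus_ZN_Z^{red}\to0 .
\]
As $T$ is a maximal CM $R$-module, the claim for $X^{red}$ follows.
\end{proof}

For a module $Q$ of codimension two, let $Q^{top}$ be its quotient by the largest submodule of higher codimension. The next lemma is a variant of \cite[Proposition 2.1]{HU}. Our sections are not general, so we include a proof.

\begin{lemma}\label{lem:ascent}
Let $B$ be a regular local ring, let $z=z_1,\dots,z_c$ be part of a regular system of parameters, and put $\bar B=B/(z)$. Let $Q$ be a finitely generated $B$-module of codimension two such that $Q/zQ$ has codimension two over $\bar B$. Assume that $Q_\fq$ is zero or CM of codimension two whenever $\fq\supset(z)$ and $\fq/(z)$ has height at most three. If $(Q/zQ)^{top}$ is CM, then so is $Q^{top}$.
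\end{lemma}

\begin{proof}
Replacing $Q$ by $Q^{top}$ changes neither the localizations in the hypothesis nor $(Q/zQ)^{top}$. So let $Q$ be unmixed. We use induction on $\dim B$, and we may assume $c\ge1$ and $\dim\bar B\ge4$. By induction, $Q$ is CM at every non-maximal prime containing $z$. The element $z_1$ is $Q$-regular, and $Q/z_1Q$ satisfies the hypotheses over $B/(z_1)$. Hence $Q_1=(Q/z_1Q)^{top}$ is CM.

Suppose that the kernel of $Q/z_1Q\to Q_1$ is not zero, and let $\fq$ be minimal in its support. This support lies in $V(z_1)$ and meets $V(z)$ only in the closed point. Thus $\dim B/\fq\le c-1$, and $\fq$ has height at least five. Localize at $\fq$. Then $\dim Q_1\ge2$, so $H^1_\fq(Q/z_1Q)=H^1_\fq(Q_1)=0$, and $z_1$ acts surjectively on $H^1_\fq(Q)$. This module has finite length because $Q$ is unmixed of dimension at least three. So it is zero, which gives $H^0_\fq(Q/z_1Q)=0$, a contradiction. Therefore $Q/z_1Q$ is CM, and so is $Q$.
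\end{proof}

\section{A single center: the top dimensional part}\label{sec:top}

In this section and the next, $Z$ is a center and $f_1,\dots,f_m$ are the members through it. Put $\fp=I_Z$, $A=S/\fp$ and $\fa=(f_1,\dots,f_m)$, and let $\kappa$ be the fraction field of $A$. Here we write $N=N_Z^{top}$ and $\gr_jN=\fp^jN_\fp/\fp^{j+1}N_\fp$. The cross ratios enter through the following computation.

\begin{lemma}\label{lem:gr}
One has
\[
\gr_0N=\kappa^m/\{(\varphi(f_i))_i : \varphi\in\Hom_S(\fp,\kappa)\}
\quad\text{and}\quad \dim_\kappa\gr_1N=m-3-\vartheta .
\]
In particular, $\fp N=0$ if and only if $\vartheta=m-3$.
\end{lemma}

\begin{proof}
The module $D_\fp$ consists of the elements $\sum\theta(f_i)e_i$, where $\theta$ runs over the derivations of $S_\fp$. This gives the first formula.

Multiplying $f_i$ by a unit of $S_\fp$ only rescales $e_i$. After a suitable choice of generators $u,w$ of $\fp S_\fp$, we may therefore assume $f_i=u-c_iw$, where the residues of $c_1,c_2,c_3$ are in $K$. The residues of $c_4,\dots,c_m$ then generate the field of cross ratios. We have
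\[
\theta(f_i)=\theta u-c_i\,\theta w-\theta(c_i)w .
\]
These elements all lie in $\fp S_\fp$ if and only if $\theta u$ and $\theta w$ do. In that case their class in $\fp T_\fp/\fp^2T_\fp=\bigoplus\kappa\,we_i$ is
\begin{equation}\label{eq:gr1}
\bigl(P(c_i)-\bar\theta(c_i)\bigr)_{i},
\end{equation}
where $P$ is an arbitrary polynomial over $\kappa$ of degree at most two and $\bar\theta$ is an arbitrary derivation of $\kappa$. Using $P$ to clear the first three coordinates, we get $\gr_1N\cong\kappa^{m-3}/\{(\bar\theta c_i)_{i\ge4}\}$. In characteristic zero this subspace has dimension $\vartheta$. The last assertion follows from Nakayama's lemma.
\end{proof}

\begin{proposition}\label{prop:independent}
Assume that $Z$ is ACM, with canonical module $\omega$, and that $\vartheta=m-3$. Assume also that $\fa=\fp$ or that $Z$ is mild. Then, up to a shift,
\[
\Ext^1_A(N,\omega)\cong\omega\otimes_S(\fp/\fa)\quad\text{and}\quad \Ext^i_A(N,\omega)=0\ \text{ for } i\ge2 .
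\]
Hence $N$ is CM if and only if $\fa=\fp$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:gr}, there is an exact sequence
\[
0\to\Hom_S(\fa,A)\to A^m\to N\to0 .
\]
Under either assumption, $\fa$ and $\fp$ agree at all primes of height at most three that contain $\fp$. As $A$ is CM, it follows that $\Hom_S(\fa,A)=\Hom_S(\fp,A)$. Denote this module by $U$.

Let $0\to L_1\to L_0\to\fp\to0$ be a free resolution. Then $\Ext^1_S(\fp,-)\cong\omega\otimes_S-$. In particular, the map $\Ext^1_S(\fp,\fp)\to\Ext^1_S(\fp,S)$ is zero. Also $\Hom_S(\fp,\fp)=\Hom_S(\fp,S)=S$, and so $U\cong\Ext^1_S(\fp,\fp)\cong\omega\otimes\fp$. The exact sequence
\[
0\to S\to L_0^*\otimes\fp\to L_1^*\otimes\fp\to\omega\otimes\fp\to0
\]
shows that this module has projective dimension at most two over $S$. Thus it is a maximal CM $A$-module.

Finally, $A=\Hom_A(\omega,\omega)$ gives $U=\Hom_A(\omega\otimes\fp,\omega)$. Under this identification, $U\to A^m$ is the $\omega$-dual of the map
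\[
\omega^m\to\omega\otimes\fp,\qquad (\xi_i)\mapsto\sum\xi_i\otimes f_i ,
\]
whose cokernel is $\omega\otimes(\fp/\fa)$. Dualizing the first sequence proves the formulas, and Nakayama's lemma gives the last assertion.
\end{proof}

We turn to centers cut out by two members. The case $m=k$ of part (a) below corresponds to \cite[Theorem 3.6]{MN}.

\begin{proposition}\label{prop:ci}
Assume $\fp=(f_1,f_2)$.
\begin{enumerate}[label=(\alph*)]
\item If $Z$ has maximal variation, then $N$ is CM and is generated by $e_3,\dots,e_m$.
\item Suppose that $Z$ is mild and that all members through $Z$ outside the span of $f_1,f_2$ have degree at least $d_1+d_2$. If $N$ is CM, then $Z$ has maximal variation.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $f_1,\dots,f_p$ be the members in the span of $f_1,f_2$, so that $p=\max\{k,2\}$. Write $f_i=g_if_1+h_if_2$. For $i>p$ there is a homomorphism $\psi_i\colon N\to A$ that sends $e_i,e_1,e_2$ to $1,-g_i,-h_i$ and the other generators to zero.

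(a) If $p\le3$, then $\vartheta=m-3$. Lemma \ref{lem:gr} shows that $N$ is the free $A$-module on $e_3,\dots,e_m$. So let $p\ge4$, and let $N'$ be the module attached to $f_1,\dots,f_p$. For $i\le p$ the $g_i,h_i$ are constants, and
\[
\Bigl(\bigoplus_{i\le p}S/(f_i)e_i\Bigr)\Big/\Bigl(\sum_{i\le p}g_ie_i,\ \sum_{i\le p}h_ie_i\Bigr)
\]
arises from a module of finite length by the flat extension $K[f_1,f_2]\subset S$. Thus it is CM with support $V(\fp)$. It agrees with $N'$ at $\fp$, so it equals $N'$.

The map $N\to N'\oplus A^{m-p}$ given by the projection and the $\psi_i$ is surjective. We show that it is injective. For $i>p$, the form $f_i$ is a unit multiple of $f_1-c_if_2$ in $S_\fp$, and by assumption the residues of these $c_i$ are algebraically independent. Consider the elements of $D_\fp$ given by derivations with $\theta f_1=\theta f_2=0$. They lie in $\bigoplus_{i>p}\fp S_\fp e_i$, and by Nakayama's lemma they generate it. Hence the kernel of $N_\fp\to N'_\fp$, which is generated by the $e_i$ with $i>p$, has length at most $m-p$. We conclude that $N\cong N'\oplus A^{m-p}$, which proves (a).

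(b) It suffices to show that $\fp e_i=0$ in $N$ for all $i>p$. Indeed, \eqref{eq:gr1} then gives $\dim\gr_1N\le\max\{p-3,0\}$, and Lemma \ref{lem:gr} applies.

Suppose not. Among the $i>p$ with $\fp e_i\ne0$, choose one with $d_i$ maximal. Let $j\ge1$ be maximal with $\fp^je_i\ne0$. Since $Z$ is mild, $(g_i,h_i)A$ has height two. The element $\nu=f_1/h_i$ is a uniformizer of $S_\fp/(f_i)$, and $f_2=-g_i\nu$ in this ring. So $\xi=\nu^je_i$ is a non-zero element of $N_\fp$ with $\fp\xi=0$ and $(g_i,h_i)^j\xi\subset N$. The ideal $\fp+(g_i,h_i)^j$ has grade two on the CM module $N$, and therefore $\xi\in N$.

Now $\deg\nu=d_1+d_2-d_i\le0$. Hence $\xi=\sum q_le_l$ with forms $q_l$ of degree at most $d_l-d_i$. In particular, $q_l=0$ for $l\le p$. Applying $\psi_l$ gives $q_l\in\fp$ for $l>p$. Thus $q_l=0$ if $d_l\le d_i$, and $q_le_l=0$ if $d_l>d_i$ by the choice of $i$. So $\xi=0$, a contradiction.
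\end{proof}

\section{A single center: the radical}\label{sec:red}

The definition of $N_Z^{red}$ involves no derivatives. This allows us to compare it with a generic model.

\begin{lemma}\label{lem:model}
Let $m\ge4$, let $B=K[a_1,b_1,\dots,a_m,b_m]$, and put $\ell_i=a_iu+b_iw\in B[u,w]$. Let $Q^\circ$ be the quotient of $\bigoplus_iB[u,w]/\bigl((\ell_i)+(u,w)^{m-2}\bigr)e_i$ by $\sum e_i$. Call a point $(a_i,b_i)_i$ \emph{good} if all $\ell_i$ are non-zero there and define at least $m-2$ distinct points of $\PP^1$. Then $Q^\circ$ is unmixed of codimension two, and it is CM exactly at the good points.
\end{lemma}

\begin{proof}
Let $P_j$ be the free $B$-module of forms of degree $j$ in $u,w$. As a $B$-module, $Q^\circ$ is the direct sum, for $0\le j\le m-3$, of the cokernels of the maps
\[
P_j\oplus P_{j-1}^m\to P_j^m,\qquad (g,(h_i))\mapsto(g+h_i\ell_i)_i .
\]
At a given point this map has a kernel if and only if $j\ge1$ and either some $\ell_i$ vanishes or the $\ell_i$ define at most $j$ points. So all the maps are injective at a point exactly when it is good. The remaining points have codimension at least two. Hence $Q^\circ$ has projective dimension at most one over $B$, is free exactly at the good points, and is torsion-free.
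\end{proof}

\begin{theorem}\label{thm:red}
Assume that $Z$ is ACM. If $Z$ is of one of the three types in Theorem \ref{thm:main}{\rm (b)}, then $N_Z^{red}$ is CM. The converse holds if $Z$ is mild.
\end{theorem}

\begin{proof}
If $m=3$, then $N_Z^{red}\cong A^2$. So let $m\ge4$. Let $\varphi$ be a minimal Hilbert-Burch matrix of $\fp$, of size $r\times(r-1)$. Write $f_i=\sum_lc_{il}\Delta_l(\varphi)$, where the $\Delta_l$ are the signed maximal minors. Let $Y$ and $C$ be matrices of new variables of the same sizes as $\varphi$ and $c=(c_{il})$. In $S'=S[Y,C]$ put
\[
\fp'=I_{r-1}(Y),\qquad f_i'=\sum_lC_{il}\Delta_l(Y),
\]
and let $Q'$ be the quotient of $\bigoplus_iS'/((f_i')+\fp'^{\,m-2})e_i$ by $\sum e_i$. Let $z$ be the sequence of entries of $Y-\varphi$ and $C-c$, and let $\fm'=(\fm,z)$. Then $S'/(z)=S$, the support of $Q'/zQ'$ is $V(\fp)$, and $(Q'/zQ')^{top}=N_Z^{red}$.

Near a point of $V(\fp')$ where $Y$ has rank $r-2$, two of the minors, say $u$ and $w$, generate $\fp'$. Expressing the others in terms of them gives $f_i'=a_iu+b_iw$, where $u$, $w$ and all $a_i,b_i$ are part of a coordinate system. So $Q'$ is there a smooth base change of $Q^\circ$, and Lemma \ref{lem:model} applies.

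We claim that $Z$ is of type (2) or (3) if and only if
\begin{equation}\label{eq:vertex}
r=2\quad\text{and the point $\fm'$ is good.}
\end{equation}
For $r=2$, goodness means that the classes of the $f_i$ in $\fp/\fm\fp$ are non-zero and span at least $m-2$ distinct lines. This holds for types (2) and (3). Conversely, assume \eqref{eq:vertex}. If the two generators of $\fp$ have equal degree, then all $f_i$ lie in their pencil, which is type (2). Otherwise $\fp/\fm\fp$ has only two homogeneous lines. Then $m=4$, both lines occur, and exactly one member has the smaller degree. This is type (3).

If \eqref{eq:vertex} holds, then $Q'_{\fm'}$ is CM and $z$ is part of a system of parameters for it. Hence the graded module $Q'/zQ'$ is CM and equals $N_Z^{red}$.

Now assume that $Z$ is mild and $N_Z^{red}$ is CM. At each prime of $S$ of height at most three that contains $\fp$, the matrix $\varphi$ has rank $r-2$ and the corresponding point is good. By Lemma \ref{lem:ascent}, $(Q')^{top}$ is CM at $\fm'$. If $r=2$, this gives \eqref{eq:vertex}.

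Suppose $r\ge3$. Let $\bar c$ be the constant part of $c$. Choose a constant matrix $Y_0$ of rank $r-2$ whose column space contains $(\bar c_{11},\dots,\bar c_{1r})$. At the point $(x,Y,C)=(0,tY_0,\bar c)$ with $t\ne0$, the fiber of $\fp'$ is the cokernel of $Y_0$, and the class of $f_1'$ in it is zero. So $(Q')^{top}$ is not CM at these points. Their closure contains $\fm'$, which contradicts the openness of the CM locus.
\end{proof}

\section{The ACM property for ordinary arrangements}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:reduction}, it is enough to consider one center at a time. A center of maximal variation has $\vartheta=m-3$ or is cut out by two members. So (a) and (d) follow from Propositions \ref{prop:independent} and \ref{prop:ci}. Parts (b) and (c) follow from Theorem \ref{thm:red}.
\end{proof}

\begin{remark}
We verify, as in \cite{MN}, that Theorem \ref{thm:MN} is a special case. Assume (i). A curve of singular points on $F_i$ would meet $F_j$ in a singular point of $F_i\cap F_j$. So $F_i$ has isolated singularities and is normal. Each $F_i\cap F_j$ is smooth and connected, so $(f_i,f_j)$ is prime. Hence any two members through a center generate its ideal. Comparing degrees shows that these members all have the same degree, that is, $m=k$.
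\end{remark}

Condition (ii) was needed only for the surjectivity in Proposition \ref{prop:reduction}.

\begin{corollary}\label{cor:order}
Order the centers, and call a member through a center $Z$ \emph{old at $Z$} if it contains an earlier center.
\begin{enumerate}[label=(\alph*)]
\item In Theorem \ref{thm:main}{\rm (a)}, Condition {\rm (ii)} may be replaced by the following: at each $Z$, either no member is old, or the old members belong to a pair of members that generates $I_Z$.
\item In Theorem \ref{thm:main}{\rm (b)} and {\rm (c)}, it may be replaced by the following: at each $Z$, at most one member is old.
\end{enumerate}
\end{corollary}

\begin{proof}
In both cases $N_Z^*$ is generated by the $e_i$ of the members that are not old at $Z$. This follows from Proposition \ref{prop:ci}(a) in the first case and from the relation $\sum e_i=0$ in the second. These $e_i$ map to zero at all earlier centers. So the components of an element of $\bigoplus N_Z^*$ can be attained one after the other.
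\end{proof}

\section{General hypersurfaces through a smooth subvariety}\label{sec:general}

We adopt the setting of Theorem \ref{thm:general} and put $V=[I_Z]_d$. The rank two bundle $\cE=(\cI_Z/\cI_Z^2)(d)$ is generated by $V$. Bertini's theorem off $Z$ and a dimension count on $Z$ show that $\cA$ is ordinary, that $Z$ is its only center, and that $Z$ is mild. We write $N=N_Z^{top}$ and shift its grading so that $\deg e_i=0$.

The subbundle $\cE^*\subset V^*\otimes\cO_Z$ defines a map $\gamma\colon Z\to\Gr(2,V^*)$. Let $\cW$ be the quotient bundle. The map $\gamma$ is not constant. Otherwise two elements of $V$ would generate $\cI_Z(d)$ near $Z$. Their common zero locus is connected, so $Z$ would be a complete intersection of type $(d,d)$. Finally, put
\[
\cM=\det(\cI_Z/\cI_Z^2)(d)=\omega_Z^{-1}(d-n-1).
\]
Wherever $F_i$ is smooth, the exterior product with $df_i$ identifies the conormal bundle of $Z$ in $F_i$ with $\cM$.

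We first describe all graded pieces of $N$. Let $(O,\fp)$ be the local ring of $\PP^n$ at the generic point of $Z$, with $\fp=(u,w)$. We dehomogenize and compute $\gr_jN$ over $O$. This is harmless, as the Euler derivation gives the zero element of $D$. Let $\mathbf f\in O\otimes V^*$ be the generic member of $V$, and put $\mathcal R=(O\otimes\Sym V^*)/(\mathbf f)$. The initial form of $\mathbf f$ is $au+bw$, where $a,b$ is a basis of the generic fiber of $\cE^*$. Since $a,b$ is a regular sequence, the substitution $(u,w)\mapsto(b,-a)$ identifies $\fp^j\mathcal R/\fp^{j+1}\mathcal R$ with the ideal $(a,b)^j$ of $K(Z)\otimes\Sym V^*$.

Let $G_j$ be the set of classes in this ideal of the elements $\theta(\mathbf f)$ that lie in $\fp^j\mathcal R$, where $\theta$ is a derivation of $O$. It is a $K(Z)$-vector space of forms of degree $j+1$ on $V$, and it does not depend on $m$. We have
\begin{equation}\label{eq:G}
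G_0=\langle a,b\rangle,\qquad\langle a,b\rangle G_j\subset G_{j+1},\qquad G_j\subset V^*\cdot\langle a,b\rangle^j .
\end{equation}
Thus $\bigoplus G_j$ is a finitely generated torsion-free $K(Z)[a,b]$-module. The numbers $g_j=\dim G_j$ are therefore strictly increasing, with bounded differences. Let $\ev$ denote evaluation at $f_1,\dots,f_m\in V$.

\begin{lemma}\label{lem:G}
One has $\gr_jN=K(Z)^m/\ev(G_j)$, and this space has dimension $\max\{m-g_j,0\}$. Moreover, $g_1=3+\dim\gamma(Z)$. In particular, $\vartheta=m-3$ if and only if $m\le3+\dim\gamma(Z)$.
\end{lemma}

\begin{proof}
General points impose independent conditions on a space of forms until it is exhausted. So $\ev$ is injective on $G_j$ if $g_j\le m$ and surjective if $g_j\ge m$. Suppose $g_i<m$ for all $i<j$. Then $\sum\theta(f_i)e_i\in\fp^jT$ forces $\theta(\mathbf f)\in\fp^j\mathcal R$, so the initial forms of $D$ of degree $j$ are exactly $\ev(G_j)$. This proves the formula up to the first $j$ with $g_j\ge m$. From there on both sides vanish.

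Next, $\theta(\mathbf f)\in\fp\mathcal R$ if and only if $\theta$ induces a derivation $\bar\theta$ of $K(Z)$. Modulo $\langle a,b\rangle^2$, its class is then $b\,\bar\theta a-a\,\bar\theta b$. This is zero if and only if $\bar\theta a,\bar\theta b\in\langle a,b\rangle$, that is, $d\gamma(\bar\theta)=0$. Hence $g_1=3+\dim\gamma(Z)$. The last assertion follows from Lemma \ref{lem:gr}.
\end{proof}

Let $C$ be the intersection of $Z$ with a general $\PP^3$, and let $\cG_j$ be the subbundle of $\Sym^{j+1}V^*\otimes\cO_C$ determined by $G_j$. Degrees of bundles are taken on $C$.

\begin{lemma}\label{lem:deep}
Let $j$ be maximal with $g_j<m$, and put $\rho=m-g_j$. Then the restriction $\cD$ of $\cI_Z^j\widetilde N$ to $\PP^3$ is a vector bundle on $C$ of rank $\rho$ and degree $\rho j\deg\cM-\deg\cG_j$. The same holds for $N_Z^{red}$ with $j=m-3$, with $\rho=2$, and with $\Sym^j\cE^*$ in place of $\cG_j$.
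\end{lemma}

\begin{proof}
The $F_i$ are smooth along $C$, and $\fp^{j+1}N=0$. So $\cD$ is the torsion-free quotient of $\cM^j\otimes(\cO_C^m/\ev\cG_j)$. The lines in the fibers of $\cG_j$ form a variety of dimension $g_j$. Vanishing of a given non-zero form at all $f_i$ is a condition of codimension $m>g_j$ on $V^m$. Hence $\ev$ is injective on every fiber, the quotient is locally free, and the formula follows.

For $N_Z^{red}$, no non-zero binary form of degree less than $m$ vanishes at all $m$ tangent directions. So the initial forms of degree $j$ of $R$ in $T$ are $\ev\langle a,b\rangle^j$, and the same argument applies.
\end{proof}

We begin with the twisted cubic.

\begin{proposition}\label{prop:cubic}
For $m\ge5$ general quadrics through a twisted cubic $Z$, the scheme $X^{top}$ is not ACM. Its component supported on $Z$ has degree
\[
3\left(\binom m2+\left\lfloor\frac{(m-2)^2}{4}\right\rfloor+2\right).
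\]
\end{proposition}

\begin{proof}
Take $\mathbf f=y_0(x_0x_2-x_1^2)+y_1(x_0x_3-x_1x_2)+y_2(x_1x_3-x_2^2)$. Introduce affine coordinates by $(x_0,\dots,x_3)=(1,t,t^2+u,t^3+2tu+w)$. Then
\[
\mathbf f=au+bw-y_2u^2,\qquad a=y_0+ty_1,\quad b=y_1+ty_2 .
\]
On $Z\cong\PP^1$ we get $\cE^*\cong\cO_{\PP^1}(-1)^2$, $\deg\cW=2$ and $\deg\cM=-4$.

The derivation $\partial_t$ contributes $\Delta=y_1^2-y_0y_2=b^2-y_2(a+tb)$ to $G_1$. This quadric has rank three, so it lies in no fiber of $\Sym^2\cE^*$. Since $g_1=4$, we have $\cG_1=\Sym^2\cE^*\oplus\cO\Delta$, of degree $-6$. The derivation $u\partial_u+w\partial_w$ contributes $-y_2b^2$ to $G_2$. Together with $a\Delta$, $b\Delta$ and $\langle a,b\rangle^3$, this spans $V^*\langle a,b\rangle^2$. By \eqref{eq:G}, $G_j=V^*\langle a,b\rangle^j$ for all $j\ge2$. Thus $\cG_j$ is an extension of $\Sym^j\cE^*\otimes\cW$ by $\Sym^{j+1}\cE^*$, and
\[
g_j=2j+3,\qquad\deg\cG_j=-2j(j+1)\qquad(j\ge2).
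\]
By Lemma \ref{lem:G}, the generic length of $N$ is $\lfloor(m-2)^2/4\rfloor+2$. At the generic point of $Z$ the ideal $I_0=(f/f_1,\dots,f/f_m)$ is $\fp^{m-1}$, of colength $\binom m2$. This gives the degree.

Let $j\ge1$, $\rho$ and $\cD$ be as in Lemma \ref{lem:deep}. Twisting by $\cO_{\PP^3}(1)$ gives
\[
\chi(\cD(1))=-\deg\cG_j-4\rho(j-1).
\]
For $j=1$ this is $6$. For $j\ge2$ we have $\rho\le2$, so it is at least $2j^2-6j+8\ge4$. If $N$ were CM, then $[N]_1=H^0(\widetilde N(1))$, and the kernel of $[N]_1\to\gr_0N$ would have dimension at least four.

On the other hand, the $m$-tuples of linear forms that vanish in $\gr_0N$ are sections of $\cE^*(1)\cong\cO_{\PP^1}(2)^2$. They form a space of dimension at most six. It contains the four generators of $D$, which are independent because $F_1$ is smooth. So the kernel has dimension at most two, and $N$ is not CM.
\end{proof}

For $5\le m\le11$ the formula gives $42,63,87,117,150,189,231$, in agreement with the table in \cite[Example 6.4]{MN}.

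\begin{proof}[Proof of Theorem \ref{thm:general}]
(a) Let $\lambda=\deg\cE=\deg\cW$. It is positive because $\gamma$ is not constant. By \eqref{eq:G}, $\cG_j/\Sym^{j+1}\cE^*$ is a subsheaf of $\Sym^j\cE^*\otimes\cW$, hence of a direct sum of copies of $\cW$. As $\cW$ is globally generated, the slope of such a subsheaf is at most $\lambda$. Therefore
\[
\deg\cG_j\le-\lambda\binom{j+2}{2}+\lambda(j+1)\dim V .
\]
In Lemma \ref{lem:deep}, the index $j$ tends to infinity with $m$, while $\rho\le g_{j+1}-g_j$ is bounded. So $\deg\cD$ tends to infinity, and $H^0(\cD(-1))\ne0$ for $m\gg0$ by Riemann-Roch.

If $N$ were CM, its quotient by the $n-3$ general linear forms defining $\PP^3$ would have depth two. It would then be the module of twisted global sections of its sheaf, which contains $\cD$. This is impossible, since $N$ is generated in degree zero. The same argument applies to $N_Z^{red}$, because $\deg\Sym^j\cE^*=-\lambda\binom{j+1}2$.

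(b) This follows from Theorem \ref{thm:main}(b) and (c). Types (2) and (3) would make $Z$ a complete intersection of type $(d,d)$.

(c) Suppose that all minimal generators have degree $d$, so that $\dim V=r\ge3$. We claim that
\begin{equation}\label{eq:gauss}
\dim\gamma(Z)=\delta:=\min\{n-2,\,2r-4\}.
\end{equation}
Clearly $\dim\gamma(Z)\le\delta$. Let $\alpha_1,\dots,\alpha_{r-1}>0$ be the column degrees of the Hilbert-Burch matrix, and let $\mathcal S$ be the tautological subbundle on $\Gr(2,V^*)$. The graph of $\gamma$ is the zero set of a section of $\bigoplus\mathcal S^*(\alpha_i)$ on $\PP^n\times\Gr(2,V^*)$, and it has the expected dimension. So a positive multiple of its class is
\[
\prod_{i=1}^{r-1}(c_2+\alpha_iHc_1+\alpha_i^2H^2),
\]
where $c_i=c_i(\mathcal S^*)$ and $H$ is the hyperplane class. Since $\delta+2\le2(r-1)$, this product has terms in which $H$ has exponent $\delta+2$. Every monomial $c_2^{\,l}c_1^{\,2r-4-2l}$ has positive degree, namely the degree of $\Gr(2,r-l)$. Hence the graph has positive intersection with $c_1^\delta H^{n-2-\delta}$, which proves \eqref{eq:gauss}.

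By Lemma \ref{lem:G}, $\vartheta=m-3$ if and only if $m\le\min\{n+1,2r-1\}$. Also, the $f_i$ generate $I_Z$ if and only if $m\ge r$. So (c) follows from Theorem \ref{thm:main}(a).

(d) Let $N$ be CM. It is enough to prove $\vartheta=m-3$. Indeed, the $f_i$ then generate $I_Z$ by Theorem \ref{thm:main}(d), and the previous paragraph gives the bounds on $m$. For $m\le4$ the equality holds because $\gamma$ is not constant. Together with Proposition \ref{prop:cubic}, this also settles the twisted cubic.

In the two remaining cases, suppose that $m>g_1$. Evaluation at $f_1,\dots,f_{m-1}$ is then injective on $G_1$, so $\fp e_m\ne0$ in $N$. Let $j\ge1$ be maximal with $\fp^je_m\ne0$.

Assume first that $\cM$ has a non-zero section $\mu$. Then $\mu^je_m$ is a non-zero section of $\cI_Z^j\widetilde N$ outside a subset of codimension two in $Z$. Since $N$ is CM, it equals $\sum q_ie_i$ with constants $q_i$, not all zero. It vanishes in $\gr_0N$, so $(q_i)$ comes from a non-zero section of $\cE^*=\mathcal N_Z(-d)$, where $\mathcal N_Z$ is the normal bundle. Here we use that $\cE^*\to\cO_Z^m$ is a subbundle outside codimension two. As $\mathcal N_Z(-1)$ is globally generated, an exterior product yields a non-zero section of $\cM^{-1}(-1)$. Its product with $\mu$ is a non-zero section of $\cO_Z(-1)$, a contradiction.

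Finally, let $n\ge4$. If $F_m$ were smooth, its Picard group would be generated by $\cO(1)$ by the Grothendieck-Lefschetz theorem \cite[Chapter IV, \S3]{Ha}, and $Z$ would be a complete intersection of type $(c,d)$. So the general section $df_m$ of $\cE$ has a non-empty zero scheme, which is smooth of codimension two in $Z$. Let $\fq$ be one of its generic points and $B=\cO_{\PP^n,\fq}$. Then $f_m=au+bw$, where now $u,w,a,b$ is a regular system of parameters of $B$ and $\fp=(u,w)$ is the ideal of $Z$.

Let $T',D',N'$ be the modules attached to $f_1,\dots,f_{m-1}$. The map $T'/D'\to N'$ is an isomorphism at the generic point of $Z$. Since $f_m$ is general, it is also an isomorphism at $\fq$. This gives an exact sequence
\[
0\to Be_m\to\widetilde N_\fq\to\widetilde N'_\fq\to0 .
\]
The $\fp$-adic quotients of $B/(f_m)$ are isomorphic to the ideals $(a,b)^i$ of the two-dimensional regular ring $B/\fp$. They are torsion-free, so $Be_m\cong B/((f_m)+\fp^{j+1})$. Thus $\widetilde N_\fq$ has a submodule isomorphic to $(a,b)^j$ whose quotient has positive depth. Since $H^1_\fq((a,b)^j)\ne0$, we get $H^1_\fq(\widetilde N_\fq)\ne0$. But $\widetilde N_\fq$ has dimension two, so $N$ is not CM.
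\end{proof}

\section{Examples related to Theorems \ref{thm:main} and \ref{thm:general}}\label{sec:examples}

\begin{example}
Let $\cA$ be ordinary and satisfy (ii), and suppose that no four members meet in codimension two. Then $N_Z^{red}\cong(S/I_Z)^2$ for each center. So $X^{red}$ is ACM if and only if all centers are ACM. If they are ACM and mild, then $X^{top}$ is ACM if and only if each $I_Z$ is generated by the three members through $Z$. This explains why three general quadrics through a twisted cubic give an ACM scheme $X^{top}$, while three general quadrics through a line do not \cite[Examples 6.3 and 6.4]{MN}.

In $\PP^3$, Proposition \ref{prop:independent} also identifies the Hartshorne-Rao module of $X^{top}$. Up to shifts, its dual is the direct sum over the centers of the modules $\omega\otimes(\fp/\fa)$.
\end{example}

\begin{example}
Let $f_1,f_2$ define a smooth complete intersection $Z$. Add $q$ general forms in $I_Z$ of any degrees at least $d_1+d_2$. Then $m=q+2$ and $\vartheta=\min\{q-1,n-2\}$. By Theorem \ref{thm:main}, $X^{top}$ is ACM if and only if $q\le n-1$, and $X^{red}$ is ACM if and only if $q\le1$. So the answer for $X^{top}$ depends on the dimension of the ambient space.
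\end{example}

The last example shows that the degree condition in Theorem \ref{thm:main}(d) is needed.

\begin{example}
Let $f_0=x_0$ and $f_i=q+x_0\ell_i$ for $1\le i\le n+1$, where $q=x_1^2+\dots+x_n^2$ and the $\ell_i$ are general linear forms. These are $n+1$ spheres together with the hyperplane at infinity. The only center has ideal $\fp=(f_0,f_1)$ and is mild. It does not have maximal variation, because $\vartheta\le n-2<m-3$. We show that $N=N_Z^{top}$ is nevertheless CM.

Put $\sigma=e_1+\dots+e_{n+1}$. The derivative with respect to $x_0$ expresses $e_0$ in terms of the other generators. The remaining derivatives give
\[
2x_l\sigma+\sum_{i\ge1}\frac{\partial\ell_i}{\partial x_l}\,x_0e_i=0\qquad(1\le l\le n).
\]
Solving these together with $x_0\sigma=\sum_{i\ge1}x_0e_i$, we find $x_0e_i=\lambda_i\sigma$, where $\lambda_1,\dots,\lambda_{n+1}$ is a basis of $[S]_1$. At least two of the $\lambda_i$ are not in $\fp$. Hence $\sigma\in\fp N_\fp$, and $\sigma$ is annihilated by two members, so $\fp\sigma=0$.

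The module $N/S\sigma$ is annihilated by $\fp$, is generated by $e_1,\dots,e_n$, and has rank $m-2=n$ over $A=S/\fp$. Thus it is $A^n$. Since $\fp N\ne0$, we have $S\sigma\cong A$. So $N$ is an extension of $A^n$ by $A$, and $X^{top}$ is ACM.
\end{example}

\begin{problem}
Does the converse of Theorem \ref{thm:general}{\rm (c)} hold for every smooth ACM curve in $\PP^3$ that is not a complete intersection?
\end{problem}

\end{document}
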